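\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\B}{\mathrm B}
\renewcommand{\H}{\mathrm H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The Brauer group of the moduli stack of del Pezzo surfaces}
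\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the Brauer group over $\Spec\ZZ$ of the moduli stack $\M_d$ of del Pezzo surfaces, in every degree $d$. For $d\le7$, the monodromy of the lines identifies it with $\H^2(W,\ZZ/2)$, where $W$ is the associated Weyl group. For $d\le4$, where the surfaces vary in moduli, we also find the Brauer group over all fields of characteristic $0$ and all rings of $S$-integers. The tools are reciprocity for residues along the discriminant, the Picard--Lefschetz formula, the local form of the discriminant in characteristic $2$, and evaluation on $p$-adic surfaces with good reduction.

\paragraph{Mathematics Subject Classification 2020.} Primary: 14F22, 14D23, 14J26. Secondary: 11G35.
\end{abstract}

\tableofcontents

\section{Introduction}

A class in the Brauer group of a moduli stack attaches a Brauer class to every family that the stack classifies. When it is defined over $\ZZ$, it vanishes on all $p$-adic objects with good reduction, and so gives a reciprocity law. This paper is about such classes on the stack $\M_d$ of smooth del Pezzo surfaces of degree $d$.

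The earlier computations are mostly for curves. Antieau and Meier proved that $\Br(\M_{1,1})=0$ over $\ZZ$ and found the answer over its localizations~\cite{AM}. Bartling and Ito showed that the stack of stable curves of genus $g\ge2$ has trivial Brauer group over $\ZZ$~\cite{BI}. Over fields, Di Lorenzo and Pirisi treated hyperelliptic curves~\cite{DP1}, plane curves, and curves of genus $3$~\cite{DP2}. The last paper is the closest to ours. It finds a non-constant class of order $2$ on the moduli of plane quartics and relates it to the \'etale algebra of lines on a cubic surface. As del Pezzo surfaces of degree $2$ are double planes branched along quartics, the case $d=2$ of parts (1) and (2) below is close to their result.

Unlike the stacks in~\cite{AM} and~\cite{BI}, the stack $\M_d$ carries non-zero classes over $\ZZ$. For $d=1,\dots,7$, let $W_d$ be the Weyl group of type $E_8$, $E_7$, $E_6$, $D_5$, $A_4$, $A_2\times A_1$, $A_1$. The markings of the Picard lattice form a $W_d$-torsor over $\M_d$. Together with the map $\ZZ/2\to\Gm$ that sends $1$ to $-1$, it defines a homomorphism
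\[
\mu^*\colon\H^2(W_d,\ZZ/2)\longrightarrow\Br(\M_d).
\]
For $d=1,2,3,4$, set
\[
N_d=60,\ 18,\ 8,\ 4,\qquad r_d=1,\ 1,\ 1,\ 2.
\]
If $v$ is a finite place of a number field $K$, let $\Lambda_v\subseteq\OO_v^\times$ be the group of units $a$ such that $K_v(\sqrt a)/K_v$ is unramified. It is all of $\OO_v^\times$ unless $v$ divides $2$. For a ring of $S$-integers $R\subset K$, let
\[
A_N(R)=\{\chi\in\H^1(K,\ZZ/N):\chi_v(\Lambda_v)=0\text{ for all finite }v\notin S\},
\]
where $\chi_v$ is viewed as a character of $K_v^\times$ by local class field theory. Our results are as follows, the last being the main one.

\begin{theorem}\label{thm:main}
In \emph{(1)--(3)}, let $1\le d\le4$.
\begin{enumerate}
\item[\emph{(1)}] $\Br(\M_{d,k})\cong(\ZZ/2)^{r_d}$ if $k$ is algebraically closed of characteristic $0$.
\item[\emph{(2)}] $\Br(\M_{d,k})\cong\Br(k)\oplus\H^1(k,\ZZ/N_d)\oplus(\ZZ/2)^{r_d}$ if $k$ is any field of characteristic $0$.
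\item[\emph{(3)}] $\Br(\M_{d,R})\cong\Br(R)\oplus A_{N_d}(R)\oplus(\ZZ/2)^{r_d}$ if $R$ is a ring of $S$-integers in a number field.
\item[\emph{(4)}] Over $\ZZ$, the map $\mu^*$ is an isomorphism for $1\le d\le7$. The Brauer groups in all degrees are
\[
\begin{array}{c|ccccccc}
d&1,2,3&4&5&6&7&8&9\\ \hline
\Br(\M_d)&(\ZZ/2)^2&(\ZZ/2)^3&(\ZZ/2)^2&(\ZZ/2)^3&\ZZ/2&(\ZZ/2)^2&\ZZ/3.
\end{array}
\]
\end{enumerate}
\end{theorem}

All of the classes are explicit. The summand $(\ZZ/2)^{r_d}$ is spanned by second Stiefel--Whitney classes of representations of $W_d$. A character $\chi$ corresponds to the cyclic class $(\chi,\Delta)$, where $\Delta$ is the discriminant.

Here is the argument for $d\le4$. The equations of smooth surfaces form the complement $U$ of the hypersurface $\Delta=0$ in an affine space. Over an algebraically closed field, a Brauer class on $U$ is determined by its residue along that hypersurface. Reciprocity shows that the residue can ramify only along the surfaces with two nodes, and only with order $2$. The Stiefel--Whitney classes realize every such possibility. What remains are classes $\gamma+(\chi,\Delta)$ with $\gamma$ constant.

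To decide which of these are integral, we use the method of~\cite[Sections 7, 8 and 10]{AM}: an integral class vanishes on every surface over the ring of integers of a $p$-adic field. We therefore need to know which units occur as discriminants of smooth surfaces. At odd primes there is no restriction that a character can see. At the prime $2$, the discriminant is locally of the form $b^2-4c$, and this is why $(-1,\Delta)$ survives over $\ZZ$.

We do not treat base fields of positive characteristic. Nor do we answer the question, raised in~\cite{BI}, whether a smooth proper \emph{scheme} over $\ZZ$ can have a non-zero Brauer group.

\paragraph{Conventions.} A family of del Pezzo surfaces of degree $d$ is a smooth proper morphism whose geometric fibers are connected surfaces with $-K$ ample and $K^2=d$. The stack $\M_d$ is smooth and of finite type over $\ZZ$, and Deligne--Mumford for $d\le5$. We write $\Br(\X)$ for $\H^2(\X,\Gm)$ in the (lisse-)\'etale topology. For standard facts on Brauer groups, see~\cite{CTS}; for del Pezzo surfaces, see~\cite{Dem} and~\cite[Chapter 8]{Dol}.

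\section{Restriction, residues, and monodromy}

We collect the general facts that will be needed. For Deligne--Mumford stacks, (i) follows from~\cite[Proposition 2.5]{AM}, and (iii) is a piece of Sansuc's exact sequence~\cite{San}.

\begin{proposition}\label{prop:general}
Let $R$ be a ring of $S$-integers with fraction field $K$, and let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item[\emph{(i)}] If $\X$ is a smooth algebraic stack of finite type over $R$, then $\Br(\X)\to\Br(\X_K)$ is injective.
\item[\emph{(ii)}] If $\X$ is also Deligne--Mumford, a class in $\Br(\X_K)$ extends to $\X$ provided that it extends over the henselization of $R$ at each maximal ideal.
\item[\emph{(iii)}] Let $\X$ be a smooth Deligne--Mumford stack of finite type over $k$, and $\pi\colon U\to\X$ a torsor under a connected linear group $G$. If $\Pic(G_{\bar k})=0$ and all characters of $G$ are defined over $k$, then $\Br(\X)\to\Br(U)$ is injective.
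\item[\emph{(iv)}] Suppose that $k=\bar k$. Let $D$ be an irreducible hypersurface in an affine space $V$, and $I\to D$ a proper birational map with $I$ smooth. The residue map
\[
\Br(V-D)\longrightarrow\H^1(k(I),\QQ/\ZZ)
\]
is injective. If $\psi$ is in its image and $z\in D$ is a point of codimension $1$, then
\[
\sum_{Z\to z}[k(Z):k(z)]\,\partial_Z\psi=0,
\]
where $Z$ runs over the prime divisors of $I$ with generic point over $z$, and $\partial_Z\psi\in\QQ/\ZZ(-1)$ is the residue.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $\H^1(-,\ZZ)$ vanishes on smooth algebraic stacks of finite type over a field.

For (i), let $j\colon\X_K\to\X$ be the inclusion. Then $\mathrm R^1j_*\Gm=0$, and $j_*\Gm/\Gm$ is the sum of the constant sheaves $\ZZ$ on the closed fibers $\X_v$. So the kernel is a quotient of $\bigoplus_v\H^1(\X_v,\ZZ)=0$.

In (ii), the class extends away from finitely many fibers. The obstruction to extending it further lies in $\bigoplus_v\H^3_{\X_v}(\X,\Gm)$. By excision, each summand is unchanged on henselizing at $v$.

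In (iii), we have $\mathrm R^1\pi_*\Gm=0$. By Rosenlicht's lemma, $\pi_*\Gm/\Gm$ is the constant sheaf on the character lattice of $G$. We conclude as in (i).

In (iv), injectivity follows from purity and $\Br(V)=0$. The formula expresses that the residue maps on $V$ form a complex~\cite[Proposition 1.7]{Kato}. Indeed, $I\to D$ is finite over $z$, so it is the normalization there.
\end{proof}

For $d\le7$, the relative Picard scheme of a family of del Pezzo surfaces is a local system of lattices, and $W_d$ is the group of isometries fixing the canonical class. This gives the $W_d$-torsor of the introduction. It is \'etale over all of $\M_d$, including in characteristic $2$.

Let $\rho$ be the reflection representation of $W_d$. Its determinant defines an \'etale double cover $\sgn$ of $\M_d$. Put
\[
\alpha=\mu^*w_1(\rho)^2,\qquad\beta=\mu^*w_2(\rho).
\]
When $d=4$, there is a quotient $W_4\to S_5$ that sends reflections to transpositions. In characteristic $0$, it gives the action on the five singular quadrics containing the surface. We put $\beta'=\mu^*w_2(\sigma)$, where $\sigma$ is the permutation representation of this quotient.

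\section{A presentation of the moduli stack}\label{sec:presentation}

Until Section~\ref{sec:large}, we fix $d\le4$ and write $\M$, $W$, $N$, $r$ without the subscript. Let $V$ be the affine space over $\ZZ$ of the following equations $F$, regarded as defining hypersurfaces in a smooth $\ZZ$-scheme $P$:
\[
\begin{array}{c|l|l}
d&F&P\\ \hline
4&\lambda_1q_1+\lambda_2q_2&\PP^1\times\PP^4\\
3&\text{a cubic form}&\PP^3\\
2&w^2+hw-f&\mathrm{Tot}_{\PP^2}\,\OO(2)\\
1&y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6&\mathrm{Tot}_{\PP^1}(\OO(2)\oplus\OO(3)).
\end{array}
\]
Here $q_1,q_2$ are quadratic forms in five variables, $h,f$ are ternary forms of degrees $2,4$, and $a_i$ is a binary form of degree $i$.

For $d\le3$, let $X_F$ be the surface defined by $F$ in $\PP^3$, $\PP(1,1,1,2)$, or $\PP(1,1,2,3)$. It lies in $P$, except for one smooth point when $d=1$. For $d=4$, let $X_F=\{q_1=q_2=0\}$. In this case the singular points of $F=0$ are the pairs $(\lambda,p)$ such that $p\in X_F$ and the quadric $q_\lambda$ is singular at $p$. If $p$ is a hypersurface singularity of $X_F$, then $\lambda$ is unique, and a local equation for $F$ is obtained from one for $X_F$ by adding a product of two new variables.

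Let $U\subset V$ be the locus of smooth surfaces. The description of the anticanonical ring~\cite[III.3.5]{Kol} shows that $U\to\M$ is smooth and surjective. It is the torsor of choices of generators and relations of the above shape, normalized so that the residue isomorphism $\OO(1)\cong\omega^{-1}$ is the tautological one. Its group $G$ over $\QQ$ is connected, with reductive quotient $\GL_{d+1}$ if $d\le3$ and $\{(g,g')\in\GL_5\times\GL_2:\det g=\det g'\}$ if $d=4$. So Proposition~\ref{prop:general}(iii) applies. The character group of $G$ is generated by $\det$, which corresponds to the line bundle $L=\det\pi_*\omega^{-1}$, where $\pi$ is the universal surface.

Consider the singular scheme
\[
I=\{(F,p)\in V\times P:F(p)=0,\ dF(p)=0\}.
\]
It is proper over $V$, with image $V-U$. In each case the coefficients of $F$ can be chosen to give any $1$-jet at a given point. Hence $I$ is an affine-space bundle over $P$. In particular, it is smooth over $\ZZ$, its fibers have dimension one less than those of $V$, and $I_{\bar\QQ}$ is irreducible and simply connected.

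Surfaces with rational double points and ample $-K$ have equations of the same shape~\cite{Dem}. We need a few of them.
\begin{enumerate}
\item[(a)] Over every algebraically closed field, some $X_F$ has a single singular point, of type $A_1$. Blow up $9-d$ points of a smooth plane cubic that are general subject to three of them being collinear, and contract the line.
\item[(b)] In characteristic $0$, the singularity types $A_2$ and $2A_1$ occur. For $d=4$, the type $2A_1$ occurs with Segre symbol $[2,2,1]$, where the nodes are vertices of different quadrics, and with symbol $[(1,1),1,1,1]$, where one quadric is singular at both~\cite[Chapter 8]{Dol}.
\end{enumerate}
By (a), the map $I_\QQ\to V_\QQ$ has a fiber of length one, so it is birational onto a hypersurface. Thus $V-U$ is the zero set of a primitive, absolutely irreducible polynomial $\Delta$ with integer coefficients.

\begin{lemma}\label{lem:weight}
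The polynomial $\Delta$ defines a trivialization of $L^{-N}$ on $\M$.
\end{lemma}

\begin{proof}
Its zero set is $G$-stable, so $\Delta$ is a section of some $L^{-n}$ on $[V_\QQ/G]$. To find $n$, take a general complex del Pezzo threefold of degree $d$, given by equations of the same shape in one more variable of weight $1$. Write $-K=2H$. Its Hodge number $h^{1,2}$ is $21,10,5,2$ for $d=1,2,3,4$~\cite[Section 12.2]{IP}.

Let $\pi\colon Y\to\PP^1$ be obtained by blowing up the elliptic base curve of a pencil in $|H|$. Equations of threefolds restrict onto all of $V$ on each hyperplane. Hence, for a general equation, the pencil meets $\Delta=0$ transversally at surfaces with one node. A node lowers the Euler characteristic by one, so the number of singular fibers is
\[
2(12-d)-(4-2h^{1,2})=60,\ 36,\ 24,\ 16.
\]
On the other hand, $\omega_{Y/\PP^1}^{-1}=\OO(H)\otimes\pi^*\OO(-1)$ and $\pi_*\OO(H)=\OO^{d+2}/\OO(-1)$. So $L$ has degree $1-(d+1)=-d$, which gives $n=N$. The trivialization extends over $\ZZ$ because $\Delta$ is a unit on $U$.
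\end{proof}

The pair $(L^{-1},\Delta)$ is a $\mu_N$-torsor for the fppf topology. For a scheme $T$ and $\chi\in\H^1(T,\ZZ/N)$, its cup product with $\chi$ is a class $(\chi,\Delta)\in\Br(\M_T)$. On $U_T$ this is the usual cyclic class.

By the Picard--Lefschetz formula, the monodromy around $\Delta=0$ is a reflection. So $\sgn$ is given on $U_\QQ$ by $\sqrt{c\Delta}$ for some $c\in\QQ^\times$. As it is \'etale on $U$, all valuations of $c$ are even. We fix the sign of $\Delta$ so that $c=1$. Then
\begin{equation}\label{eq:alpha}
\alpha=(\Delta,\Delta)=(-1,\Delta)\quad\text{in }\Br(U_\QQ).
\end{equation}
For hypersurfaces in projective space, this description of $\sgn$ and its behavior at $2$ are due to Saito~\cite{Sai}. We use the following local form.

\begin{lemma}\label{lem:local}
Let $F\in V(\bar\FF_p)$ be as in \emph{(a)}. There is an \'etale neighborhood $T$ of $F$ in $V$ with the following property.
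\begin{enumerate}
\item[\emph{(1)}] If $p$ is odd, then $\Delta\colon T\to\mathbb A^1_\ZZ$ is smooth.
\item[\emph{(2)}] If $p=2$, then $\Delta=b^2-4c$ for a smooth map $(b,c)\colon T\to\mathbb A^2_\ZZ$ sending $F$ to the origin.
\end{enumerate}
Moreover, $\sgn$ is non-trivial on $U_{\bar\FF_2}$.
\end{lemma}

\begin{proof}
Work over the strict henselization of $V$ at $F$. The hypersurface $F=0$ has even dimension and one ordinary quadratic singularity. By~\cite[XV.1.3]{SGA7}, near that point the family is \'etale-locally
\[
Q(x)+c=0\quad(p\ne2),\qquad Q(x)+z^2+bz+c=0\quad(p=2),
\]
where $Q$ has non-degenerate bilinear form and $b,c$ are functions on the base vanishing at $F$.

In the first case, $I$ maps isomorphically to $c=0$. As $I$ is smooth of the expected dimension, $c$ is a coordinate. This gives (1).

In the second case, $I$ is given by $x=0$, $b=-2z$, $c=z^2$. Its smoothness says that $db$ and $dc$ are independent at $F$. Both $\Delta$ and $b^2-4c$ are reduced equations for its image, so $\Delta=u(b^2-4c)$ for a unit $u$. On $\Delta\ne0$, compare $\sgn$ with the \'etale cover $z^2+bz+c=0$. Their difference is given by $\sqrt u$ after inverting $2$, so it is unramified in codimension $1$. By purity of the branch locus it is trivial. Hence $u$ is a square, and rescaling $b$ and $c$ gives (2).

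Finally, modulo $2$ the scheme $z^2+bz+c=0$ over the strict henselization is local and regular, hence irreducible. So $\sgn$ is non-trivial on $U_{\bar\FF_2}$.
\end{proof}

\section{The Brauer group over an algebraically closed field}

In this section, everything is over an algebraically closed field of characteristic $0$. We first find the divisors along which a residue can ramify.

\begin{lemma}\label{lem:strata}
There are $r$ prime divisors $Z_i\subset I$ with the following properties.
\begin{enumerate}
\item[\emph{(1)}] For general $(F,p)\in Z_i$, the hypersurface $F=0$ has exactly two singular points $p,p'$. Both are nodes, and $(F,p')\in Z_i$.
\item[\emph{(2)}] For general $(F,p)$ in any other prime divisor, $p$ is the only singular point.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1,2$, complete the square. Up to a factor of affine space, we are then considering singular points of the curves $x^3+a_2x^2+a_4x+a_6=0$, or of plane quartics.

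Let $Z_0\subset I$ be the locus where the Hessian is degenerate. For $d\le3$, the quadratic part of $F$ at $p$ is an arbitrary quadratic form. For $d=4$, it is $Q(x)+\lambda\ell(x)$, with $Q$ and $\ell$ arbitrary quadratic and linear forms in four variables. In either case the degenerate forms make up an irreducible hypersurface, so $Z_0$ is a prime divisor. It contains a surface of type $A_2$, over which the fiber of $I$ has length $2$. A degenerate singular point contributes at least $2$ to this length. By semicontinuity, $Z_0$ satisfies (2).

Now let $I_2$ be the scheme of triples $(F,p,p')$, where $p\ne p'$ are singular points. For cubic surfaces and plane quartics, the $1$-jets at two distinct points are independent. For $d=1$, two singular points lie over different points of $\PP^1$, since a cubic polynomial has at most one multiple root. The $1$-jets at two such points can be prescribed using $a_4$ and $a_6$. So for $d\le3$, the scheme $I_2$ is an affine-space bundle over an irreducible base, and has dimension $\dim V-2$.

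For $d=4$, write the two points as $(\lambda,p)$ and $(\lambda',p')$. If $p=p'$, the singularity is not isolated, and this part of $I_2$ projects into $Z_0$. The rest has two parts.
\begin{itemize}
\item If $\lambda\ne\lambda'$, then $q_\lambda$ is singular at $p$ and contains $p'$, and symmetrically for $q_{\lambda'}$. These are $12$ linear conditions over a base of dimension $10$.
\item If $\lambda=\lambda'$, then $q_\lambda$ is singular along the line $pp'$, and a second quadric contains $p$ and $p'$. These are $11$ linear conditions over a base of dimension $9$.
\end{itemize}

In all cases, we get $r$ irreducible families of dimension $\dim V-2$, each stable under interchanging the two points. By (b), each contains a surface with just two nodes. By semicontinuity, the same holds for its general member. Let the $Z_i$ be the closures of their images in $I$. No prime divisor other than $Z_0$ and the $Z_i$ lies in the closure of the image of $I_2$, which proves (2).
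\end{proof}

\begin{proposition}\label{prop:geometric}
The group $\Br(U)$ is isomorphic to $(\ZZ/2)^r$. A basis is given by $\beta$ if $d\le3$, and by $\beta,\beta'$ if $d=4$.
\end{proposition}

\begin{proof}
Let $\psi\in\H^1(k(I),\QQ/\ZZ)$ be the residue of a class. By Proposition~\ref{prop:general}(iv) and Lemma~\ref{lem:strata}, we have $2\partial_{Z_i}\psi=0$ for $1\le i\le r$, while $\partial_Z\psi=0$ for every other $Z$. Since $I$ is smooth and simply connected, $\psi$ is determined by these residues. Thus $\Br(U)$ embeds in $(\ZZ/2)^r$.

For the lower bound, take a surface with exactly two nodes $p,p'$. The discriminant has two smooth branches there, whose tangent spaces consist of the variations of $F$ vanishing at $p$ and at $p'$. These are distinct, so the branches are $x=0$ and $y=0$ for local coordinates $x,y$ on the completion of $V$. By the Picard--Lefschetz formula, the monodromies around them are reflections in two orthogonal roots. So $\rho$ restricts to the sum of a trivial representation and the characters of $\sqrt x$ and $\sqrt y$. It follows that $\beta$ restricts to the quaternion class $(x,y)$, which is non-zero.

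Let $d=4$. At a surface with symbol $[(1,1),1,1,1]$, the quintic $\det q_\lambda$ has one double root and three simple roots. The local monodromy in $S_5$ is generated by a transposition, so $\beta'$ restricts to $0$. For the symbol $[2,2,1]$, the two branches correspond to two different double roots. Their monodromies are disjoint transpositions, so $\beta'$ restricts to $(x,y)$. Hence $\beta$ and $\beta'$ are independent.
\end{proof}

These classes come from $\M$, so Proposition~\ref{prop:general}(iii) gives Theorem~\ref{thm:main}(1).

\section{The Brauer group over a field of characteristic $0$}

Let $B\subseteq\Br(\M)$ be the subgroup generated by $\beta$, and by $\beta'$ as well if $d=4$. It is isomorphic to $(\ZZ/2)^r$.

\begin{proposition}\label{prop:field}
For a field $k$ of characteristic $0$, the map
\[
\Br(k)\oplus\H^1(k,\ZZ/N)\oplus B\longrightarrow\Br(\M_k),\qquad(\gamma,\chi,\theta)\mapsto\gamma+(\chi,\Delta)+\theta,
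\]
is an isomorphism.
\end{proposition}

\begin{proof}
We have $\Pic(U_{\bar k})=0$ and $\Gm(U_{\bar k})=\bar k^\times\times\Delta^\ZZ$. By the Hochschild--Serre spectral sequence, the kernel of $\Br(U_k)\to\Br(U_{\bar k})$ is $\Br(k)\oplus\H^1(k,\QQ/\ZZ)$, where $\chi$ corresponds to $(\chi,\Delta)$. With Proposition~\ref{prop:geometric}, this gives
\[
\Br(U_k)=\Br(k)\oplus\H^1(k,\QQ/\ZZ)\oplus B.
\]
The group $\Br(\M_k)$ is a subgroup, by Proposition~\ref{prop:general}(iii). It remains to show that $N\chi=0$ if $(\chi,\Delta)$ lies in it.

In that case, the pullbacks of $(\chi,\Delta)$ along the action and the projection $G\times U_k\to U_k$ agree. By Lemma~\ref{lem:weight}, their difference is $\pm(N\chi,\det)$. Restrict to a rational point of $U_k$ and a cocharacter $\Gm\to G$ on which $\det$ is the coordinate $t$. We find that $(N\chi,t)=0$ in $\Br(k[t^{\pm1}])$. Its residue at $t=0$ is $N\chi$.
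\end{proof}

This is Theorem~\ref{thm:main}(2).

\section{The ramification of the cyclic classes}

Let $v$ be a finite place of a number field $K$, with residue field $\FF_q$ of characteristic $p$. Write $\OO_n$ for the ring of integers in the unramified extension $K_n/K_v$ of degree $n$, and $\mathfrak m_n$ for its maximal ideal.

\begin{proposition}\label{prop:necessary}
Let $\gamma\in\Br(K)$ and $\chi\in\H^1(K,\ZZ/N)$. If $\gamma+(\chi,\Delta)$ extends to $\M_{\OO_v}$, then $\chi_v(\Lambda_v)=0$ and $\gamma$ vanishes in $\Br(K_v)$.
\end{proposition}

\begin{proof}
Since $\Br(\OO_n)=0$, the class vanishes at each $F\in U(\OO_n)$. In terms of local invariants, with the sign of the reciprocity map chosen accordingly,
\begin{equation}\label{eq:evaluation}
n\,\mathrm{inv}_v(\gamma)+\chi_v(\Nm\Delta(F))=0.
\end{equation}
So $\chi_v$ kills $\Nm(\Delta(F)/\Delta(F'))$ for all $F,F'\in U(\OO_n)$. The same is true of its $p$-primary part and its prime-to-$p$ part, which we treat separately.

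We use three standard facts. Points of a smooth scheme over $\FF_{q^n}$ lift to $\OO_n$. The norm maps $1+\mathfrak m_n$ onto $1+\mathfrak m_1$. And, by the Lang--Weil estimates, every element of the group of a geometrically connected abelian \'etale cover of $U_{\FF_q}$ is the Frobenius of an $\FF_{q^n}$-point once $n$ is large.

On units, the prime-to-$p$ part factors through $\FF_q^\times$. By Lemma~\ref{lem:local}, the reduction of $\Delta$ vanishes along a divisor to order $1$ if $p$ is odd, and to order $2$ if $p=2$. This order is prime to $q-1$, so the cover $y^{q-1}=\Delta$ is geometrically connected. Its Frobenius at $F$ is the reduction of $\Nm\Delta(F)$, which therefore takes every value in $\FF_q^\times$. Hence the prime-to-$p$ part is unramified.

We may now assume that $\chi_v$ is $p$-primary, so that it kills the roots of unity of order prime to $p$. If $p$ is odd, Lemma~\ref{lem:local}(1) gives, for some $n$, a point of $U(\FF_{q^n})$ where $d\Delta\ne0$. The ratios of the values of $\Delta$ on its lifts fill $1+\mathfrak m_n$. So $\chi_v$ kills $1+\mathfrak m_1$, and thus all of $\Lambda_v=\OO_v^\times$.

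If $p=2$, take $T$ as in Lemma~\ref{lem:local}(2), and a point of some $T(\OO_n)$ at which $b$ is a unit. For $a\in1+\mathfrak m_n$, smoothness gives another point with the same reduction and with coordinates $(ab,a^2c)$. The ratio of the two discriminants is $a^2$. So $\chi_v$ kills the squares of units.

Next, since $\sgn$ is geometrically non-trivial modulo $2$, for large $n$ there are $F,F'\in U(\OO_n)$ at which it is respectively non-split and split. Let $\delta=\Delta(F)/\Delta(F')$. Then $K_n(\sqrt\delta)$ is the unramified quadratic extension of $K_n$. For $x\in K_v^\times$, the Hilbert symbols satisfy
\[
(\Nm\delta,x)_{K_v}=(\delta,x)_{K_n}=(-1)^{v(x)}.
\]
Thus $K_v(\sqrt{\Nm\delta})$ is the unramified quadratic extension of $K_v$. So $\Nm\delta$ and the squares of units generate $\Lambda_v$, and $\chi_v(\Lambda_v)=0$.

Finally, $\sgn$ is \'etale, so $K_n(\sqrt{\Delta(F)})$ is unramified for every $F\in U(\OO_n)$. The same computation of symbols gives $\Nm\Delta(F)\in\Lambda_v$. By~\eqref{eq:evaluation}, we get $n\,\mathrm{inv}_v(\gamma)=0$ for all large $n$, and so $\mathrm{inv}_v(\gamma)=0$.
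\end{proof}

\begin{proposition}\label{prop:sufficient}
If $\chi\in\H^1(K,\ZZ/N)$ and $\chi_v(\Lambda_v)=0$, then $(\chi,\Delta)$ extends to $\M$ over the henselization of $\OO_K$ at $v$.
\end{proposition}

\begin{proof}
If $\chi_v$ is unramified, then $(\chi,\Delta)$ is the cup product of two torsors that extend. This covers odd $p$.

Let $p=2$. The restriction of $\chi_v$ to units has order at most $2$, so it agrees with the Hilbert symbol $(a,-)$ for some $a\in K_v^\times$. As it kills $\Lambda_v$, the valuation of $a$ is even. We may then take $a$ to be a unit in the henselization. Since $N$ is even, $\chi_v$ is the sum of the character of $\sqrt a$ and an unramified character $\chi'$ killed by $N$. Therefore
\[
(\chi,\Delta)=(\chi',\Delta)+\sgn\cup\,a
\]
over the fraction field of the henselization, as we may check on $U$ by Proposition~\ref{prop:general}(iii). Here $a$ stands for its Kummer $\mu_2$-torsor. Both terms on the right extend.
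\end{proof}

\section{The Brauer group over rings of integers}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Proposition~\ref{prop:general}(i), the group $\Br(\M_R)$ is a subgroup of $\Br(\M_K)$, which is described in Proposition~\ref{prop:field}. It contains $\Br(R)$ and $B$. By Propositions~\ref{prop:sufficient} and~\ref{prop:general}(ii), it contains $(\chi,\Delta)$ for all $\chi\in A_N(R)$. Conversely, suppose that it contains $\gamma+(\chi,\Delta)$. Proposition~\ref{prop:necessary} shows that $\chi\in A_N(R)$ and that $\gamma$ vanishes at each finite place outside $S$. The latter means that $\gamma\in\Br(R)$.
\end{proof}

\begin{corollary}\label{cor:Z}
For $d\le4$, the group $\Br(\M_d)$ is an $\FF_2$-vector space with basis $\alpha,\beta$ if $d\le3$, and $\alpha,\beta,\beta'$ if $d=4$. The map $\mu^*$ is an isomorphism.
\end{corollary}

\begin{proof}
We have $\Br(\ZZ)=0$ and $\Lambda_2=1+4\ZZ_2$. So $A_N(\ZZ)$ consists of the Dirichlet characters of conductor dividing $4$. The non-trivial one gives $\alpha$, by~\eqref{eq:alpha}. Thus $\Br(\M_d)$ has the stated basis, and $\mu^*$ is surjective. Now $\H_1(W,\ZZ)\cong\ZZ/2$, and $\H_2(W,\ZZ)\cong(\ZZ/2)^r$ by Ihara and Yokonuma~\cite{IY}. Hence $\H^2(W,\ZZ/2)$ also has order $2^{r+1}$.
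\end{proof}

\begin{remark}
Let $X$ be a family of del Pezzo surfaces of degree $d\le4$ over $\OO_K$. For a real place $v$, let $m_v$ be the multiplicity of the eigenvalue $-1$ of complex conjugation on the geometric Picard group. The reciprocity laws attached to $\alpha$ and $\beta$ say that $\sum_vm_v$ and $\sum_v\binom{m_v}{2}$ are even.
\end{remark}

\section{The Brauer group of $\M_d$ for $d\ge5$}\label{sec:large}

The remaining surfaces have no moduli. The stack $\M_8$ has two components, corresponding to the blow-up of $\PP^2$ in a point and to $\PP^1\times\PP^1$. The other $\M_d$ are connected.

Let $\M$ be one of these components, and $X$ the corresponding split surface over $\ZZ$. Then $\M_\QQ=\B(G^\circ\rtimes W)$, with $G^\circ$ connected and split, as follows~\cite[Chapter 8]{Dol}:
\[
\begin{array}{c|cccccc}
X&d=5&d=6&d=7&\mathrm{Bl}_1\PP^2&\PP^1\times\PP^1&\PP^2\\ \hline
G^\circ&1&\Gm^2&(\mathbb G_a\rtimes\Gm)^2&\mathbb G_a^2\rtimes\GL_2&\PGL_2^2&\PGL_3\\
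W&S_5&S_3\times\ZZ/2&\ZZ/2&1&\ZZ/2&1.
\end{array}
\]
The action of $W$ on $X$ is defined over $\ZZ$, since $X$ is toric or is $\overline M_{0,5}$. It gives a section $s\colon\B W\to\M$ of the monodromy map $\M\to\B W$.

\begin{proposition}
We have $\Br(\M)\cong\H^2(W,\ZZ/2)\oplus C$, where $C=\ZZ/2$ for $\PP^1\times\PP^1$, $C=\ZZ/3$ for $\PP^2$, and $C=0$ otherwise.
\end{proposition}

\begin{proof}
Since $\Pic(\ZZ)=\Br(\ZZ)=0$, descent along $\Spec\ZZ\to\B W$ gives $\Br(\B W)=\H^2(W,\{\pm1\})$. So we must compute $C=\ker s^*$. By Proposition~\ref{prop:general}(i), it embeds in the corresponding kernel $C_\QQ$ over $\QQ$.

Let $Y$ be the character lattice of $G^\circ$. The Hochschild--Serre spectral sequence for $\B G^\circ_{\bar\QQ}\to\M_\QQ$ has its bottom row split off by $s$. As the Galois group acts trivially on $Y$, it gives an exact sequence
\[
0\to\H^1(W,Y)\to C_\QQ\to\Br(\B G^\circ_{\bar\QQ})^W.
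\]
The first group vanishes. For $d=6$, the central element of $W$ acts as $-1$, so $\H^1(W,Y)$ is killed by $2$ and equals $(Y/2Y)^W=0$. In all other cases $Y$ is a permutation lattice.

The group $\Br(\B G^\circ_{\bar\QQ})$ classifies central extensions of $G^\circ_{\bar\QQ}$ by $\Gm$. It is dual to the fundamental group of the semisimple part of $G^\circ$. Its $W$-invariants are therefore $\ZZ/2$ for $\PP^1\times\PP^1$, $\ZZ/3$ for $\PP^2$, and $0$ otherwise. In the first two cases, a generator is realized over $\ZZ$ by the Severi--Brauer scheme of the linear system $|-K/2|$ or $|-K/3|$. This class lies in $C$, because $W$ acts linearly on the sections of the corresponding line bundle on $X$.
\end{proof}

The groups $\H^2(W,\ZZ/2)$ have dimension $2$, $3$, $1$ for $W=S_5$, $S_3\times\ZZ/2$, $\ZZ/2$. Together with Corollary~\ref{cor:Z}, this proves Theorem~\ref{thm:main}(4).

\begin{thebibliography}{SGA7}

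\bibitem[AM]{AM} B. Antieau and L. Meier, \emph{The Brauer group of the moduli stack of elliptic curves}, Algebra Number Theory \textbf{14} (2020), 2295--2333.

\bibitem[BI]{BI} S. Bartling and K. Ito, \emph{Vanishing of Brauer groups of moduli stacks of stable curves}, arXiv:2412.20435.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Dem]{Dem} M. Demazure, \emph{Surfaces de Del Pezzo II--V}, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.

\bibitem[DP1]{DP1} A. Di Lorenzo and R. Pirisi, \emph{Brauer groups of moduli of hyperelliptic curves via cohomological invariants}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[DP2]{DP2} A. Di Lorenzo and R. Pirisi, \emph{The Brauer groups of moduli of genus three curves, abelian threefolds and plane curves}, arXiv preprint, 2024.

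\bibitem[Dol]{Dol} I. V. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[IP]{IP} V. A. Iskovskikh and Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[IY]{IY} S. Ihara and T. Yokonuma, \emph{On the second cohomology groups (Schur-multipliers) of finite reflection groups}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{11} (1965), 155--171.

\bibitem[Kat]{Kato} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. \textbf{366} (1986), 142--183.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Sai]{Sai} T. Saito, \emph{The discriminant and the determinant of a hypersurface of even dimension}, Math. Res. Lett. \textbf{19} (2012), 855--871.

\bibitem[San]{San} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. \textbf{327} (1981), 12--80.

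\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\end{thebibliography}

\end{document}
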